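\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Inverse-square return of the quantum boomerang in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wave packet kicked in an Anderson insulator turns around and regains its starting point. Simulations in dimensions 2 and 3 have suggested that the remaining displacement decays as $1/t$. We prove that, averaged over a smooth time window, it is at most $t^{-2+o(1)}$ in every dimension, and that the exponent 2 is exact for almost every launch momentum. The proof rests on a level repulsion estimate that holds at any disorder. An exact relation with the mean-square displacement shows, conversely, that diffusion prevents the return and that a return in $t^{-1-\epsilon}$ forces the spectrum to be pure point.
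\end{abstract}

\maketitle

Anderson localization (AL) halts the transport of waves in random media \cite{Anderson}. With cold atoms it can be followed in real time, by releasing a cloud in a disordered potential and imaging it \cite{Billy,Jendrzejewski}. Prat, Delande and Cherroret discovered that when the cloud also receives a kick, its mean center of mass (CoM) moves forward, turns around and goes back to where it started \cite{Prat}. This quantum boomerang (QB) effect has since been observed with a kicked rotor \cite{Sajjad}, studied in other localized models \cite{Tessieri,Dornelas}, and traced to symmetries that need not include time reversal \cite{Janarek22,Noronha}. Symmetry, however, fixes only the end point of the trajectory. How fast does the packet come back? In dimension 1 at weak disorder, diagrammatic theory is available and gives $\ln t/t^2$ \cite{Prat,Janarek23}. In dimensions 2 and 3, the only published answer we know of is numerical, and is a slower decay, close to $1/t$ \cite{Prat}. We show here that $1/t$ cannot be the asymptotic law: the return exponent is 2 in every dimension.

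In this article, we first reduce the CoM to a sum over pairs of eigenstates. We then prove that the pairs which carry it repel each other, which gives the upper bound, and use resonant pairs to show that this bound is attained. Finally, we turn to the delocalized regime, where an exact identity replaces a relation that Ref.~\cite{Prat} derived in dimension 1 and extrapolated to dimension 3.

We consider the Anderson model on $\Z^d$, $d\ge1$,
\begin{equation}
(H\phi)(x)=V_x\phi(x)-\sum_{y\sim x}\phi(y),
\end{equation}
where $y\sim x$ denotes nearest neighbors. The $V_x$ are independent, with a common density $\rho$ that is bounded, piecewise continuous and of compact support. This includes the box distribution of Ref.~\cite{Prat}. The initial packet $\psi$ is nonrandom and decays faster than any exponential. As in the simulations, we allow an energy filter: $\Psi(t)=e^{-iHt}f(H)\psi$, where $f$ is smooth and compactly supported, $0\le f\le1$ and $f(H)\neq0$. With $\hat x$ the first coordinate and $\E$ the disorder average, the displacement of the CoM and its average over a time window are
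\begin{equation}
X(t)=\E\big[\langle\Psi(t)|\hat x|\Psi(t)\rangle-\langle\Psi(0)|\hat x|\Psi(0)\rangle\big],\qquad
X^\chi(t)=\int\chi(\alpha)X(\alpha t)\,d\alpha .
\end{equation}
Here $\chi\ge0$ is any fixed smooth function of integral 1 with compact support in $(0,\infty)$. The window can be narrow, and it preserves the exponent of any power-law tail.

By AL we mean the usual fractional-moment bound. Let $H_\Lambda$ be the restriction of $H$ to a finite set $\Lambda$, $G_\Lambda$ its Green function and $|x|$ the $\ell^1$ norm. We assume that for some $s\in(0,1)$ and $\xi>0$,
\begin{equation}
\E|G_\Lambda(x,y;E+i\eta)|^s\le Ce^{-|x-y|/\xi}
\label{loc}
\end{equation}
for all $\Lambda$, all $E$ in the support of $f$ and all $0<|\eta|\le1$, and hence also for $\eta=0$. At strong disorder, Eq.~\eqref{loc} is a theorem at all energies and in any dimension \cite{AM,AW}, so that no filter is needed. It is expected to hold throughout the localized phase. Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on time, on $\Lambda$, on lattice sites or on the parameter $\theta$ introduced later.

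Our main result has two parts. First, under Eq.~\eqref{loc}, in any dimension and for $t\to\infty$,
\begin{equation}
|X^\chi(t)|\le
\begin{cases}
t^{-2+o(1)} & \text{for every packet},\\
t^{-2}\,e^{C(\ln\ln t)^2} & \text{for a Gaussian packet},\\
t^{-2}(\ln t)^C & \text{for a packet of finite support}.
\end{cases}
\label{upper}
\end{equation}
Second, let $\psi(x)=e^{ik\cdot x}g(x)$ with a real envelope $g$ such that $q_g\equiv\sum_xg(x)g(x+e_1)\neq0$, for instance a Gaussian. Then for almost every $k\in[-\pi,\pi]^d$,
\begin{equation}
\limsup_{t\to\infty}\frac{\ln|X^\chi(t)|}{\ln t}=-2,
\qquad\text{and, if $g$ has finite support,}\qquad
\limsup_{t\to\infty}\frac{t^2|X^\chi(t)|}{(\ln t)^d}>0 .
\label{lower}
\end{equation}
Some momenta must be excluded, since $X\equiv0$ for $k=0$.

We begin with identities that hold at any disorder. The velocity $v=i[H,\hat x]$ has matrix elements $v(x,x\pm e_1)=\mp i$ and norm 2. Put $f_t(E)=e^{-iEt}f(E)$ and $A(t)=f_t(H)^\dagger v f_t(H)$, so that $\dot X(t)=\E\langle\psi|A(t)|\psi\rangle$. By translation invariance, $\E\langle\delta_x|A(t)|\delta_{x+r}\rangle$ depends only on $r$. It is odd in $r$, because spatial inversion preserves the law of $H$ and reverses $v$. Since $A(t)$ is Hermitian, it is then purely imaginary. Therefore
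\begin{equation}
X(t)=\sum_{r\neq0}\operatorname{Im}q(r)\,Y_r(t),\qquad
Y_r(t)=i\int_0^t\E\langle\delta_0|A(t')|\delta_r\rangle\,dt',\qquad
q(r)=\sum_x\psi^*(x)\psi(x+r).
\label{reduction}
\end{equation}
The functions $Y_r$ are real, odd in $r$ and bounded by $2t$. The packet enters only through $q(r)$, which decays faster than any exponential.

The term $r=e_1$ is a Kubo function. Let $\mathcal T(O)=\E\langle\delta_0|O|\delta_0\rangle$ be the trace per site, which is cyclic. The velocity correlation measure $m$, defined by $\mathcal T[v\,h_1(H)\,v\,h_2(H)]=\int h_1(E)h_2(E')\,dm$, is finite, positive and symmetric \cite{KLM}. Let $\mu$ be the image of $f(E)f(E')\,dm$ under $\omega=E-E'$. The matrix elements of $v$ give $\mathcal T[vA(t)]=2\dot Y_{e_1}(t)$, whence
\begin{equation}
Y_{e_1}(t)=\frac12\int\frac{\sin\omega t}{\omega}\,\mu(d\omega).
\label{kubo}
\end{equation}

Localization allows us to work in a cube $\Lambda=[-L,L]^d$ of logarithmic size, a device borrowed from Ref.~\cite{KLM}. Define $A_\Lambda(t)$ like $A(t)$, with $H_\Lambda$ in place of $H$. Then
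\begin{equation}
\E\big\|[A(t)-A_\Lambda(t)]\delta_z\big\|\le C(1+|t|)^3e^{-cL},\qquad |z|\le L/4 .
\label{box}
\end{equation}
Indeed, the Helffer--Sj\"ostrand formula \cite{HS} writes $f_t(H)$ and $f_t(H_\Lambda)$ as integrals of the resolvent over $E\in\operatorname{supp}f$ and $|\eta|\le1$, with a weight bounded by $C(1+|t|)^3\eta^2$. Since $|G_\Lambda|\le1/|\eta|$, Eq.~\eqref{loc} gives $\E|G_\Lambda(x,y)|\le C|\eta|^{-1}e^{-|x-y|/\xi}$. Hence the part of $f_t(H_\Lambda)\delta_z$ lying in $|y|>L/2$ obeys the bound \eqref{box}. By the resolvent identity across the boundary of $\Lambda$, which costs one more factor $1/|\eta|$, so does $[f_t(H)-f_t(H_\Lambda)]\delta_y$ for $|y|\le L/2+1$. Replacing the two factors $f_t$ in $A(t)$ one after the other, and summing over $y$, gives Eq.~\eqref{box}.

Let $\{E_n,\phi_n\}$ be a real orthonormal eigenbasis of $H_\Lambda$, with $\omega_{nm}=E_n-E_m$ and $x_{nm}=\langle\phi_n|\hat x|\phi_m\rangle$. We insert $v_{nm}=i\omega_{nm}x_{nm}$ in Eq.~\eqref{reduction} and take the real part. For $|r|\le L/4$ and $t\ge1$,
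\begin{align}
Y_r(t)&=-\E\sum_{n<m}f(E_n)f(E_m)\,x_{nm}\,J_{nm}(0,r)\sin\omega_{nm}t+\mathcal O(t^4e^{-cL}),
\label{pairs}\\
J_{nm}(x,y)&=\phi_n(x)\phi_m(y)-\phi_n(y)\phi_m(x).
\end{align}

Equation~\eqref{pairs} suggests the following picture. Only pairs with $|\omega_{nm}|\lesssim1/t$ survive the time average. Localized levels are nearly Poissonian, so the number of such pairs scales as $1/t$, which by itself would allow a $1/t$ tail. But each pair is weighted by its Wronskian $J_{nm}$. For distant states, $J_{nm}$ is of the order of the tunneling amplitude, which is smaller than the splitting. For overlapping states it need not be small, but a near degeneracy then requires the tuning of one more parameter. Either way one gains a second factor $1/t$. The precise statement, valid in any cube and at any disorder, is
\begin{equation}
\E\sum_{n<m:\ |\omega_{nm}|\le\nu}|J_{nm}(x,y)|\le|\Lambda|^5\,\nu^{1+\theta}\left(\frac{C}{1-\theta}\right)^{p|x-y|}
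\label{repulsion}
\end{equation}
for all $\nu>0$, $0<\theta<1$ and $x\ne y$, with $p=4d+2$. Minami's estimate \cite{Minami} alone gives the first power of $\nu$. That suffices for the conductivity \cite{KLM}, and thus for $Y_{e_1}$, where the sum over a bond direction of the $J_{nm}$ is $\omega_{nm}x_{nm}$ up to a sign. No such identity is available for general $r$. To our knowledge, Eq.~\eqref{repulsion} is new.

Its proof starts from a two-site reduction. Fix a real $E$ in a bounded set and two sites $a\ne b$ of $\Lambda$. Let $H'$ be the restriction of $H$ to $\Lambda\setminus\{a,b\}$, and $\delta$ the distance from $E$ to its spectrum. Let $u_a,u_b$ solve $(H_\Lambda-E)u=0$ away from $a$ and $b$, with $u_i(j)=\delta_{ij}$ for $i,j\in\{a,b\}$. Define
\begin{equation}
M_{ij}=[(H_\Lambda-E)u_j](i)=\langle u_i|H_\Lambda-E|u_j\rangle,\qquad
J(x,y)=u_a(x)u_b(y)-u_a(y)u_b(x).
\end{equation}
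One has $M_{ii}=V_i-\Sigma_i$, with $\Sigma_i=E+\sum_{z\sim i}u_i(z)$. The quantities $u_i$, $\Sigma_i$, $\delta$ and the tunneling amplitude $M_{ab}$ do not depend on $V_a,V_b$. We claim that $M_{ab}$ controls the Wronskian, wherever $a$ and $b$ lie:
\begin{equation}
\E\left|\frac{J(x,y)}{M_{ab}}\right|^\theta\le\left(\frac{C}{1-\theta}\right)^{p|x-y|},\qquad 0<\theta<1 .
\label{ratio}
\end{equation}

To prove this, write $G=(H_\Lambda-E)^{-1}$ and
\begin{equation}
\Delta=\det(H_\Lambda-E),\qquad\Delta_{xy}=\Delta\,G(x,y),\qquad
D=\Delta\,[G(a,x)G(b,y)-G(a,y)G(b,x)].
\end{equation}
Up to signs these are minors of $H_\Lambda-E$, hence real polynomials that are affine in each $V_z$. Neither $\Delta$ nor $\Delta_{xy}$ is the zero polynomial, as the expansion of $G$ at large uniform potential shows. The block of $G$ on $\{a,b\}$ is $M^{-1}$, and $G(z,j)=\sum_iu_i(z)G(i,j)$ for $j=a,b$. It follows that $|J(x,y)/M_{ab}|=|D/\Delta_{ab}|$.

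Choose a shortest path from $x$ to $y$, and let $S$ consist of its sites and their neighbors in $\Lambda$, so that $|S|\le p|x-y|$. We freeze the potential outside $S$, discarding a null set of values. Let $\cav{\cdot}$ be an auxiliary average in which the $V_z$, $z\in S$, are independent centered Cauchy variables of width $\lambda=4d$. We measure polynomials by $\mm(P)=\exp\cav{\ln|P|}$, which is multiplicative, like Mahler's measure \cite{Mahler}. In one variable, an affine function satisfies
\begin{equation}
\cav{\ln|P|}\ge\ln|P(i\lambda)|,
\label{jensen}
\end{equation}
with equality if $P$ has no zero in the open upper half-plane, in particular if $P$ is real. Let $\Gamma(x,y)=\mm(\Delta_{xy})/\mm(\Delta)$. We proceed in four steps.

(i) For $z\in S$ and any $a,b$, the identity $\partial G(a,b)/\partial V_z=-G(a,z)G(z,b)$ reads $\Delta_{az}\Delta_{zb}=\Delta_{ab}\,\partial_z\Delta-\Delta\,\partial_z\Delta_{ab}$. The right-hand side does not depend on $V_z$, and equals $\lambda^{-1}\operatorname{Im}(\Delta_{ab}^*\Delta)$ evaluated at $V_z=i\lambda$. Taking logarithms and using the equality case of Eq.~\eqref{jensen}, we obtain
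\begin{equation}
\Gamma(a,z)\,\Gamma(z,b)\le\Gamma(a,b)/\lambda\le\Gamma(a,b).
\label{triangle}
\end{equation}

(ii) Let $x',y'$ be consecutive sites of the path, and $S_0\subset S$ the set formed by them and their neighbors. Following Herman's idea \cite{Herman}, we apply Eq.~\eqref{jensen} to each variable of $S_0$ in turn. For $\Delta$ equality holds at every stage. Indeed, a null vector of $H_\Lambda-E$ must vanish on the sites where $\operatorname{Im}V_z>0$. Then $\Delta$ vanishes identically in those variables, which happens only for a null set of the others. It is thus enough to bound $|G(x',y')|$ from below when $V_z=i\lambda$ on $S_0$. In that case the block of $G$ on $S_0$ has norm at most $1/\lambda$, and the equations for $G$ at $x'$ and at $y'$ give
\begin{equation}
(i\lambda-E)^2G(x',y')=1+\sum_{z\sim x'}\sum_{z'\sim y'}G(z,z').
\end{equation}
The double sum is at most $2d/\lambda=1/2$ in modulus, so $\Gamma(x',y')\ge c$. By Eq.~\eqref{triangle}, $\Gamma(x,y)\ge c^{|x-y|}$ and then
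\begin{equation}
\Gamma(a,x)\,\Gamma(y,b)\le C^{|x-y|}\,\Gamma(a,b).
\label{chain}
\end{equation}
The same holds with $x$ and $y$ exchanged.

(iii) If $P$ is real and affine in each variable, then $|P(V)|\le\mm(P)\prod_{z\in S}(1+V_z^2/\lambda^2)^{1/2}$ for real $V$. In one variable this is the Cauchy--Schwarz inequality, and the general case follows by iteration. We apply it to the four factors in $D\Delta=\Delta_{ax}\Delta_{by}-\Delta_{ay}\Delta_{bx}$. Since $\cav{\ln(1+V_z^2/\lambda^2)}=\ln4$, Eq.~\eqref{chain} yields $\mm(D)\le2\cdot4^{|S|}C^{|x-y|}\mm(\Delta_{ab})$. Applying it once more, to $D$, we find that on the support of the true distribution
\begin{equation}
|D|\le C^{|x-y|}\,\mm(\Delta_{ab}).
\label{numerator}
\end{equation}

(iv) Let $\alpha,\beta$ be vectors in a Euclidean space with $\|\alpha\|^2+\|\beta\|^2=1$, and let $V$ have density $\rho$. Then $\Prob(\|V\alpha+\beta\|<\epsilon)\le C\epsilon$. Indeed, if $\|\alpha\|$ is small, $\|V\alpha+\beta\|$ is bounded below because $V$ is bounded. Otherwise the event confines $V$ to an interval of length $C\epsilon$. Hence $\E\|V\alpha+\beta\|^{-\theta}\le C/(1-\theta)$. Integrating over the variables of $S$ one at a time gives
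\begin{equation}
\E|\Delta_{ab}|^{-\theta}\le\left(\frac{C}{1-\theta}\right)^{|S|}\|\Delta_{ab}\|^{-\theta},
\end{equation}
where $\|P\|$ is the Euclidean norm of the coefficients of $P$. Moreover $|P(V)|\le\|P\|\prod_z(1+V_z^2)^{1/2}$, so $\mm(P)\le C^{|S|}\|P\|$. Together with Eq.~\eqref{numerator}, this proves Eq.~\eqref{ratio}.

We can now derive Eq.~\eqref{repulsion}. Put $N=|\Lambda|$ and consider two levels $E_n,E_m$ in $I=[E-\nu,E+\nu]$, with $\nu\le1$. Choose $a,b$ that maximize $|J_{nm}(a,b)|$. The squares of the $J_{nm}(a,b)$ sum to 1 over unordered pairs of sites, so this maximum is at least $1/N$. The functions
\begin{equation}
\tilde u_a(z)=\frac{J_{nm}(z,b)}{J_{nm}(a,b)},\qquad\tilde u_b(z)=\frac{J_{nm}(a,z)}{J_{nm}(a,b)}
\end{equation}
lie in the span of $\phi_n,\phi_m$, are bounded by 1, and agree with $u_a,u_b$ at $a$ and $b$. Their Wronskian is $\tilde J(x,y)=J_{nm}(x,y)/J_{nm}(a,b)$, so $|\tilde J|\le1$. From $\|(H_\Lambda-E)\tilde u_i\|\le\nu\sqrt N$ we get $\|\tilde u_i-u_i\|\le\kappa\equiv\nu\sqrt N/\delta$. If $\kappa\le1$, then $|\tilde J-J|\le6\kappa$ and
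\begin{equation}
|M_{ab}|=|\langle u_a|H_\Lambda-E|\tilde u_b\rangle|\le2\nu N .
\end{equation}
The equality holds because $(H_\Lambda-E)u_a$ is supported on $\{a,b\}$. Whatever the value of $\kappa$, we thus have
\begin{equation}
|J_{nm}(x,y)|\le N\,J_{nm}(a,b)^2\,\Phi_{ab},\qquad
\Phi_{ab}=6\kappa^\theta+\left|\frac{2\nu N\,J(x,y)}{M_{ab}}\right|^\theta .
\label{phi}
\end{equation}
Note that $\Phi_{ab}$ depends neither on $n,m$ nor on $V_a,V_b$.

The sum of $J_{nm}(a,b)^2$ over the pairs of levels in $I$ is the determinant of the $\{a,b\}$ block of the spectral projector on $I$. This projector is bounded by $2\nu\operatorname{Im}G_\Lambda(E+i\nu)$. Minami's lemma states that the determinant of the $\{a,b\}$ block of $\operatorname{Im}G_\Lambda$, averaged over $V_a$ and $V_b$ alone, is at most $\pi^2\|\rho\|_\infty^2$ \cite{Minami,GV}. Summing Eq.~\eqref{phi} over all possible $a,b$ gives
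\begin{equation}
\E\sum_{n<m:\ E_n,E_m\in I}|J_{nm}(x,y)|\le CN^3\nu^2\max_{a,b}\E\,\Phi_{ab}.
\end{equation}
Wegner's bound, $\Prob(\delta<\epsilon)\le2\|\rho\|_\infty N\epsilon$ \cite{Wegner}, yields $\E\kappa^\theta\le C(\nu N^{3/2})^\theta/(1-\theta)$. The second term of $\Phi_{ab}$ is controlled by Eq.~\eqref{ratio}. Every pair with $|\omega_{nm}|\le\nu$ lies in one of $\mathcal O(1/\nu)$ intervals $I$ centered on multiples of $\nu$. This proves Eq.~\eqref{repulsion} for $\nu\le1$, and the case $\nu>1$ follows from $|J_{nm}|\le1$.

The upper bound is now immediate. We take $L=\lceil C_0\ln t\rceil$ in Eq.~\eqref{pairs}, with $C_0$ so large that the error is below $t^{-2}$. We have $|x_{nm}|\le L$, and the window replaces $\sin\omega t$ by a function bounded by $C(1+|\omega|t)^{-3}$. Applying Eq.~\eqref{repulsion} with $\nu=2^j/t$ and summing over $j\ge0$, we obtain for large $t$
\begin{equation}
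|Y_r^\chi(t)|\le\frac{(\ln t)^{5d+1}}{t^{1+\theta}}\left(\frac{C}{1-\theta}\right)^{p|r|}.
\label{master}
\end{equation}
For $|r|>L/4$ the same bound follows from $|Y_r(t)|\le2t$, after enlarging $C$. We insert Eq.~\eqref{master} in Eq.~\eqref{reduction}. The sum over $r$ converges for each fixed $\theta<1$, which gives the first line of Eq.~\eqref{upper}. The choice $\theta=1-1/\ln t$ gives $|X^\chi(t)|\le t^{-2}\sum_{r\neq0}|q(r)|(\ln t)^{C|r|}$, and hence the other two lines.

Could the return be faster still? The obstruction comes from Mott's resonant pairs \cite{Mott,KLP}. We need their effect only in a form integrated over frequency, namely, for large $T$,
\begin{equation}
Z(T)\equiv\int\frac{\mu(d\omega)}{(\omega^2+T^{-2})^{3/2}}\ge c\,(\ln T)^{d+2}.
\label{mott}
\end{equation}
To prove it, write $F(\omega)=(\omega^2+T^{-2})^{-3/4}=\int\hat F(t)e^{i\omega t}dt$. Set $B=\int\hat F(t)A(t)\,dt$, and define $B_\Lambda$ likewise. Cyclicity gives $\E\|B\delta_0\|^2=\int F(E-E')^2f(E)^2f(E')^2\,dm\le Z(T)$. Since $\hat F(t)$ is $T^{1/2}$ times a rapidly decreasing function of $t/T$, Eq.~\eqref{box} and $\|A\|,\|A_\Lambda\|\le2$ give $\E\|(B-B_\Lambda)\delta_0\|^2\le CT^6e^{-cL}$. For $L=\lceil C_0\ln T\rceil$ with $C_0$ large, it is therefore enough to bound $\E\|B_\Lambda\delta_0\|^2$ from below.

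We use the two-site reduction with $a=0$ and with $b$ in the region $b_1\ge R$, $|b|\le2R$. Here $R=c_0\ln T$ with $c_0$ small, and the region contains at least $cR^d$ sites. Fix an open interval $I_0$ whose closure lies in $\{f>0\}$ and such that $n_0=\mathcal T[1_{I_0}(H)]>0$. Fix also a compact set $\mathcal B$ and $\epsilon>0$ such that $\Prob(V_0\notin\mathcal B)\le n_0/4$ and $\rho\ge c$ within distance $2\epsilon$ of $\mathcal B$. For $E\in I_0$, let $\mathcal G(b,E)$ be the event that
\begin{equation}
\delta\ge L^{-d-1},\qquad
|u_i(z)|\le Ke^{-|z-i|/2s\xi},\qquad
\tau\equiv|M_{0b}|\ge1/T,\qquad
\operatorname{dist}(\Sigma_i,\mathcal B)\le\epsilon
\label{good}
\end{equation}
for $i=0,b$ and all $z$. This event does not involve $V_0$ or $V_b$.

The first three conditions are likely. The first fails with probability $\mathcal O(1/L)$, by Wegner's bound. The second fails with probability $\mathcal O(K^{-s})$, by Eq.~\eqref{loc}, because $u_i(z)=\sum_{z'\sim i}(H'-E)^{-1}(z,z')$ for $z\ne0,b$. For the third, we use Eq.~\eqref{ratio} with $x=0$, $y=b$, where $J=1$, and $\theta=1/2$. It fails with probability at most $T^{-1/2}C^R$, which tends to zero if $c_0$ is small.

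For the last condition, let $u_i^Q$ and $\Sigma_i^Q$ be computed in the cube $Q$ of radius $R/3$ around $i$. The two cubes are disjoint, so $\Sigma_0^Q$ and $\Sigma_b^Q$ are independent and have the same law. The resolvent identity expresses $\Sigma_i-\Sigma_i^Q$ as a sum of products $u_i^Q(y)u_i(y')$ over the bonds leaving $Q$. By Eq.~\eqref{loc}, it tends to zero in probability, uniformly in $b$ and $E$. Next, $G_Q(0,0;E)=1/[V_0-\Sigma_0^Q(E)]$ has poles where $\Sigma_0^Q(E)=V_0$, with spectral weights $1/\partial_E\Sigma_0^Q$. Changing variables from $V_0$ to $E$ gives, for large $T$,
\begin{equation}
\|\rho\|_\infty\int_{I_0}\Prob(\Sigma_0^Q\in\mathcal B)\,dE\ge\E\big[1_{\mathcal B}(V_0)\langle\delta_0|1_{I_0}(H_Q)|\delta_0\rangle\big]\ge n_0/2 .
\end{equation}
The last step uses the weak convergence of spectral measures as $Q$ grows. By independence and the Cauchy--Schwarz inequality, the probability that both $\Sigma_i^Q$ lie in $\mathcal B$ also has an integral over $I_0$ that is bounded below. Fixing $K$ large, we conclude that
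\begin{equation}
\int_{I_0}\Prob[\mathcal G(b,E)]\,dE\ge c .
\label{goodprob}
\end{equation}

We now tune the two sites to resonance. Let $\mathcal R(b,E)$ be the event that $\mathcal G(b,E)$ occurs and $|M_{00}|,|M_{bb}|\le\tau$. On $\mathcal G$, the decay of the $u_i$ makes $\tau$, $\tau/\delta$ and $\langle u_0|u_b\rangle$ smaller than a negative power of $T$. In this paragraph $o(1)$ denotes such a quantity. Given the other potentials, on $\mathcal G$, the event $\mathcal R$ has probability at least $c\tau^2$. On $\mathcal R$, we have $\|(H_\Lambda-E)\phi\|\le2\tau\|\phi\|$ on the span of $u_0,u_b$, while $\|(H_\Lambda-E)\phi\|\ge\delta\|\phi\|$ if $\phi$ vanishes at $0$ and $b$. Hence exactly two levels $E_1\le E_2$ lie within $2\tau$ of $E$, and all others are at least $\delta$ away from $E$. Their eigenstates satisfy
\begin{equation}
\|\phi_j-\phi_j(0)u_0-\phi_j(b)u_b\|\le2\tau/\delta .
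\label{approx}
\end{equation}
The $2\times2$ matrix $U_{ij}=\|u_i\|\phi_j(i)$ is thus orthogonal up to $o(1)$. Projecting the eigenvalue equation on $u_0$ and $u_b$ shows that the matrix $M_{ii'}/(\|u_i\|\|u_{i'}\|)$ equals $U\operatorname{diag}(E_j-E)U^{\mathsf T}+\tau\,o(1)$. With $\omega=E_2-E_1\le4\tau$, its off-diagonal entry gives
\begin{equation}
\frac{\tau}{\|u_0\|\|u_b\|}=\omega\,|U_{01}U_{b1}|+\tau\,o(1).
\end{equation}
As $1\le\|u_i\|\le C$, we get $\omega\ge c\tau$ and $|\phi_j(i)|\ge c$ for all $i,j$. Equation~\eqref{approx} then gives $x_{12}=b_1U_{b1}U_{b2}+\mathcal O(1)$, so $|x_{12}|\ge cR$.

Consider now the amplitude
\begin{equation}
\langle\phi_1|B_\Lambda|\delta_0\rangle=\sum_mF(\omega_{1m})f(E_1)f(E_m)\,v_{1m}\,\phi_m(0).
\end{equation}
The term $m=1$ vanishes. The term $m=2$ has modulus at least $cR\tau^{-1/2}$, because $\tau\ge1/T$. The remaining terms sum to at most $C\delta^{-3/2}$, which is negligible in comparison. The squared amplitude is therefore at least $cR^2/\omega$. A given eigenstate can play the role of $\phi_1$ for only a bounded number of sites $b$, since $|\phi_1(b)|\ge c$. It can do so only for $E$ in an interval of length $C\omega$, where $\omega$ is its distance to the next level, and $\tau$ is always comparable to $\omega$. Summing over eigenstates gives
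\begin{equation}
\|B_\Lambda\delta_0\|^2\ge cR^2\sum_b\int_{I_0}\frac{1_{\mathcal R(b,E)}}{\tau^2}\,dE .
\end{equation}
The average over $V_0,V_b$ cancels the factor $\tau^{-2}$. By Eq.~\eqref{goodprob}, the expectation is at least $cR^{d+2}$, which proves Eq.~\eqref{mott}.

To return to the time domain, we integrate Eq.~\eqref{kubo} against $t\ln(T/t)$:
\begin{equation}
\int_0^Tt\ln\frac Tt\;Y_{e_1}^\chi(t)\,dt=\frac12\int\frac{\chi(\alpha)\,d\alpha}{\alpha^2}\int\frac{h(\alpha|\omega|T)}{|\omega|^3}\,\mu(d\omega),
\qquad h(y)=\operatorname{Si}(y)-\sin y .
\label{sumrule}
\end{equation}
The function $h$ behaves as $y^3/9$ near zero and increases on $[0,\pi]$. Beyond $\pi$, it exceeds $\operatorname{Si}(2\pi)-1>0.4$. Thus $h(y)\ge cy^3/(1+y^2)^{3/2}$, and the right-hand side of Eq.~\eqref{sumrule} is at least $cZ(T)\ge c(\ln T)^{d+2}$. This is incompatible with $\limsup t^2Y^\chi_{e_1}(t)/(\ln t)^d\le0$. There is therefore a sequence $t_j\to\infty$ along which
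\begin{equation}
Y_{e_1}^\chi(t_j)\ge c\,(\ln t_j)^d/t_j^2 .
\label{sequence}
\end{equation}

It remains to pass from $Y_{e_1}$ to a given packet. For $\psi=e^{ik\cdot x}g$, Eq.~\eqref{reduction} is a Fourier series in $k$, whose coefficient of $\sin k_1$ is $2q_gY_{e_1}$. We truncate it at $|r|\le\ell$. We can choose $\ell=o(\ln t)$ so that the remainder is $\mathcal O(t^{-4})$. If $g$ has finite support, $\ell$ is fixed and there is no remainder. The truncation of $X^\chi(t)$ is a trigonometric polynomial $P(k)$ with $\|P\|_\infty\ge|q_gY^\chi_{e_1}(t)|$. Mahler's inequality \cite{Mahler} bounds the sum of the moduli of its coefficients by $2^{2d\ell}$ times the geometric mean of $|P|$. The mean of $\ln(\|P\|_\infty/|P|)\ge0$ over $k$ is thus at most $2d\ell$. For any $\beta>0$, it follows that
\begin{equation}
|P(k)|\ge e^{-\beta\ell}\|P\|_\infty
\label{remez}
\end{equation}
outside a fraction $2d/\beta$ of the Brillouin zone. The momenta for which this holds at infinitely many $t_j$ then fill a fraction at least $1-2d/\beta$. Letting $\beta\to\infty$ and using Eqs.~\eqref{upper} and \eqref{sequence}, we obtain Eq.~\eqref{lower}.

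Let us finally drop the assumption of localization, and take $f(H)=1$. The mean-square displacement of a point source is $\sigma^2(t)=\E\|\hat xe^{-iHt}\delta_0\|^2=\E\|\int_0^tA(t')\delta_0\,dt'\|^2$. Its derivative is $2\int_0^t\mathcal T[vA(t')]\,dt'=4Y_{e_1}(t)$. Extracting the coefficient of $\sin k_1$ from Eq.~\eqref{reduction}, we find
\begin{equation}
\partial_t\sigma^2(t)=\frac{2}{q_g}\int\frac{d^dk}{(2\pi)^d}\,v_0(k)\,X(t;k),\qquad v_0(k)=2\sin k_1 .
\label{identity}
\end{equation}
This is an exact counterpart, at any disorder and in any dimension, of the relation $\partial_t\langle x^2\rangle=2v_0\langle x\rangle$ of Ref.~\cite{Prat}. It has three consequences.

First, diffusion prevents the return. If $\sigma^2(t)\ge ct$ at long times, the running mean $t^{-1}\int_0^tX(t';k)\,dt'$ cannot tend to zero uniformly in $k$. For an envelope of finite support, Eq.~\eqref{remez} applied to this mean shows that it fails to tend to zero for almost every $k$. A proof of diffusion in dimension 3 at weak disorder has recently been proposed \cite{Gao}; we do not rely on it.

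Second, if $\sigma^2$ grows as $t^{2/3}$, as expected at the three-dimensional mobility edge, then the running mean of the right-hand side of Eq.~\eqref{identity} scales as $t^{-1/3}$. This is the critical law seen in Ref.~\cite{Prat}.

Third, a fast return implies spectral localization. Suppose that $X^\chi(t;k)=\mathcal O(t^{-1-\epsilon})$ uniformly in $k$, for some $\epsilon>0$. Then $\int\chi(\alpha)\sigma^2(\alpha t)\,d\alpha/\alpha$ has an integrable derivative and stays bounded. By cubic symmetry the same holds for the other coordinates. The RAGE theorem \cite{AW} then excludes any continuous spectral component of $\delta_0$. By translation invariance, $H$ almost surely has pure point spectrum.

In conclusion, the QB returns with exponent 2 in every dimension, and the $1/t$ decay seen in dimensions 2 and 3 cannot persist wherever Eq.~\eqref{loc} holds. At strong disorder this statement is unconditional. At the disorder strengths simulated in Ref.~\cite{Prat}, it assumes Eq.~\eqref{loc}. Two questions remain open here. We have not excluded larger oscillations of $X(t)$ that the time window averages out, and we have not determined the power of the logarithm. Equation~\eqref{lower} and the one-dimensional result suggest $(\ln t)^d/t^2$. Such a law approaches its final slope very slowly, which may explain the numerical data, although we have not tested this. For experiments, Eq.~\eqref{identity} shows that the spreading rate of a point source can be obtained from CoM measurements alone, by varying the momentum of the kick.

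\end{document}
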